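\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\htt}{ht}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[A direct construction of Macaulayfications]{A direct construction of Macaulayfications from p-standard systems of parameters}
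\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13H10, 14M05; Secondary 13D45, 13A30}
\keywords{Macaulayfication, arithmetic Macaulayfication, p-standard system of parameters, local cohomology annihilator, quotient of a Cohen-Macaulay ring}

\begin{abstract}
Let $x_1,\ldots,x_d$ be a p-standard system of parameters of a finitely generated module $M$ over a Noetherian local ring. We show by a short induction that $M[T_1,\ldots,T_d]$ modulo $x_1T_1,\ldots,x_dT_d$ is Cohen-Macaulay. When $M$ is unmixed, so is the Rees module of the ideal generated by the products of $d-1$ of the parameters. These two facts lead to self-contained proofs of the theorems of N.~T.~Cuong and D.~T.~Cuong relating p-standard systems of parameters, Macaulayfication, quotients of Cohen-Macaulay rings and Faltings' Annihilator Theorem. The theorems of Kawasaki behind the original proofs are not assumed.
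\end{abstract}
\maketitle

\section{Introduction}

A proper birational morphism from a Cohen-Macaulay scheme to a Noetherian scheme $X$ is called a Macaulayfication of $X$. Faltings \cite{Fa2} discovered that such morphisms can be built from parameters which annihilate local cohomology, and he treated non-Cohen-Macaulay loci of dimension at most one. Kawasaki \cite{Ka1} removed this restriction by using the p-standard systems of parameters of N.~T.~Cuong \cite{Cu}. \v Cesnavi\v cius \cite{Ce} later refined Kawasaki's method so as to leave the Cohen-Macaulay locus unchanged.

One may ask for more. An arithmetic Macaulayfication of a finitely generated module $M$ over a ring $R$ is a Cohen-Macaulay Rees module $\cR(M,I)=\bigoplus_{n\ge0}I^nMt^n$, where $I$ has positive height modulo $\Ann M$. (The unit ideal is allowed, but we need it only when $\dim M=0$.) Kawasaki \cite{Ka2} constructed these for unmixed local rings with Cohen-Macaulay formal fibers, and deduced a description of the quotients of Cohen-Macaulay local rings. His center is a product of the ideals $(x_i,\ldots,x_d)$, and its analysis requires a long series of identities between colon modules.

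Our purpose is to replace that construction by one which can be verified in a page, and to derive from it the three theorems of N.~T.~Cuong and D.~T.~Cuong \cite{CC} stated below.

Let $(R,\fm)$ be a Noetherian local ring and $M$ a finitely generated $R$-module of dimension $d$. Write $\fa_i(M)=\Ann H^i_\fm(M)$ and $\fa(M)=\fa_0(M)\cdots\fa_{d-1}(M)$. A system of parameters $x_1,\ldots,x_d$ of $M$ is \emph{p-standard} if $x_i\in\fa(M/(x_{i+1},\ldots,x_d)M)$ for all $i$. The module $M$ is \emph{unmixed} if $\dim\hat R/P=d$ for all $P\in\Ass\hat M$. The first two theorems concern modules.

\begin{theorem}\label{A}
For an unmixed module $M$, the following are equivalent:
\begin{enumerate}[(a)]
\item $M$ has an arithmetic Macaulayfication.
\item Each $R/\fp$ with $\fp\in\Ass M$ has an arithmetic Macaulayfication.
\item $M$ has a p-standard system of parameters.
\end{enumerate}
\end{theorem}

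\begin{theorem}\label{B}
For any finitely generated $M$, the following are equivalent:
\begin{enumerate}[(a)]
\item $M$ has a p-standard system of parameters.
\item $R/\Ann M$ has one.
\item Every finitely generated $N$ with $\Supp N\subseteq\Supp M$ has one.
\end{enumerate}
\end{theorem}

We say that the \emph{Annihilator Theorem} holds over a Noetherian ring $A$ if, for all finitely generated $A$-modules $N$ and all ideals $\fb\subseteq\fa$,
\begin{equation}\label{AT}
\inf\Big\{i:\fb\not\subseteq\sqrt{\Ann H^i_\fa(N)}\Big\}
=\inf\{\depth N_\fq+\htt((\fa+\fq)/\fq):\fq\not\supseteq\fb\}.
\end{equation}
The third theorem concerns rings.

\begin{theorem}\label{C}
For a Noetherian local ring $R$, the following are equivalent:
\begin{enumerate}[(a)]
\item $R$ has a p-standard system of parameters.
\item $R$ is a quotient of a Cohen-Macaulay local ring.
\item $R$ is universally catenary, and the spectrum of each quotient of $R$ has a Macaulayfication.
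\item The Annihilator Theorem holds over every $R$-algebra essentially of finite type.
\item Every $R$-algebra essentially of finite type is a quotient of a Cohen-Macaulay ring, satisfies (c) and (d), and satisfies (a) and (b) if it is local.
\end{enumerate}
\end{theorem}

The proofs in \cite{CC} develop local cohomology supported by dd-sequences and the localization of p-standard systems. They then appeal to \cite{Ka1, Ka2}, to a theorem on multigraded modules \cite{CCH}, and to work of Zhou and Faltings. We assume none of this. Our key point is that for a p-standard system of parameters the module
\[
M[T_1,\ldots,T_d]\big/(x_1T_1,\ldots,x_dT_d)M[T_1,\ldots,T_d]
\]
is Cohen-Macaulay, with no further hypothesis on $M$. For $M=R$, setting the variables equal to zero gives the implication (a)$\Rightarrow$(b) of Theorem \ref{C}. The relations $x_1T_1=\cdots=x_dT_d$ give in the same way a Cohen-Macaulay Rees module. Apart from Schenzel's lemma, which we reprove, we use only textbook results \cite{BH, BS, Ma}.

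We have not found these two constructions in the literature in this generality, but each has a relative over polynomial rings. The relations $x_iT_i$ resemble the whiskers with which Villarreal \cite{Vi} makes a graph Cohen-Macaulay. Garrousian, Simis and Toh\u aneanu \cite{GST} proved that the $(n-1)$-fold products of the $n$ linear forms of a hyperplane arrangement have a Cohen-Macaulay Rees algebra. Other borrowed ideas are credited where they occur.

Section \ref{s2} contains the two constructions. In Section \ref{s3} we recover annihilators from a Cohen-Macaulay module and prove Theorem \ref{B}. Theorem \ref{A} and the equivalence of (a) and (b) in Theorem \ref{C} follow in Section \ref{s4}. The last two sections treat the remaining conditions of Theorem \ref{C}.

\section{Two Cohen-Macaulay modules}\label{s2}

Throughout, rings are commutative and Noetherian, and modules other than local cohomology modules are finitely generated. The zero module has infinite depth and the unit ideal has infinite height. We fix a local ring $(R,\fm)$ and a nonzero module $M$ of dimension $d$.

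In this section we build Cohen-Macaulay modules from parameters. The annihilators enter only through the following lemma of Schenzel \cite[Satz 2.4.5]{Sc}.

\begin{lemma}\label{schenzel}
If $y_1,\ldots,y_j$ is part of a system of parameters of $M$, then $\fa(M)$ kills the kernel of $y_j$ on $M/(y_1,\ldots,y_{j-1})M$.
\end{lemma}

\begin{proof}
If $j=d$, the kernel is a quotient of the Koszul cohomology $H^{d-1}(y;M)$. The spectral sequence $H^p(y;H^q_\fm(M))\Rightarrow H^{p+q}(y;M)$ shows that $\fa(M)$ kills this module. If $j<d$, extend the sequence to a system of parameters, apply the first case to $y_1,\ldots,y_{j-1},y_{j+1}^t,\ldots,y_d^t,y_j$ for all $t$, and use Krull's intersection theorem.
\end{proof}

The next lemma is the inductive step of both constructions. It is a variant of an argument of Goto \cite{Go} on approximately Cohen-Macaulay rings.

\begin{lemma}\label{key}
Let $E$ be a module over a local ring, and let $f_1,\ldots,f_r,x$ be part of a system of parameters of $E$ with $x\in\fa(E)$. Put $V=E/(f_1,\ldots,f_r)E$. If $V/xV$ is Cohen-Macaulay, then $xV$ is Cohen-Macaulay of dimension $\dim V$.
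\end{lemma}

\begin{proof}
Let $n=\dim V$, let $g_1,\ldots,g_{n-1}$ be a system of parameters of $V/xV$, and put $g_n=x$. We show that $g_1,\ldots,g_n$ is a regular sequence on $xV$. This suffices, because $xV\neq0$ and $\dim xV\le n$.

Fix $0\le j<n$ and put $V_j=V/(g_1,\ldots,g_j)V$. Since $g_1,\ldots,g_j$ is regular on $V/xV$, we have $H_1(g_1,\ldots,g_j;V/xV)=0$. Hence the natural map
\[
xV/(g_1,\ldots,g_j)xV\longrightarrow V_j
\]
is injective, with image $xV_j$. Suppose that $g_{j+1}xv=0$ for some $v\in V_j$. The sequence $f_1,\ldots,f_r,g_1,\ldots,g_j,g_{j+1}x$ is part of a system of parameters of $E$, so $xv=0$ by Lemma \ref{schenzel}. Thus $g_{j+1}$ is regular on $xV_j$.
\end{proof}

We shall apply this to graded modules over $R[T]=R[T_1,\ldots,T_s]$. Dimensions and parameters then refer to the localization at $\fn=(\fm,T_1,\ldots,T_s)$. A graded module is Cohen-Macaulay as soon as this localization is \cite[Exercise 2.1.27]{BH}. As an $R$-module, $H^i_\fn(M[T])$ is a direct sum of copies of $H^{i-s}_\fm(M)$. Therefore
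\begin{equation}\label{poly}
\fa(M)R[T]_\fn\subseteq\fa(M[T]_\fn).
\end{equation}

For a part $x_1,\ldots,x_s$ of a system of parameters of $M$, define
\[
W(M;x_1,\ldots,x_s)=M[T]/(x_1T_1,\ldots,x_sT_s)M[T].
\]
Its support is the union, over $\Lambda\subseteq\{1,\ldots,s\}$, of the supports of the modules $(M/(x_i:i\in\Lambda)M)[T_i:i\in\Lambda]$. Each of these has dimension $d$, so
\begin{equation}\label{dim}
\dim W(M;x_1,\ldots,x_s)=d.
\end{equation}

It costs nothing to allow incomplete systems of parameters. The following term is taken from \cite[\S3]{Ce}, where the sequence is written in the opposite order.

\begin{definition}
A part $x_1,\ldots,x_s$ of a system of parameters of $M$ is \emph{CM-secant} if $x_i\in\fa(M/(x_{i+1},\ldots,x_s)M)$ for all $i$ and $M/(x_1,\ldots,x_s)M$ is Cohen-Macaulay.
\end{definition}

A p-standard system of parameters is the case $s=d$.

\begin{theorem}\label{W}
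If $x_1,\ldots,x_s$ is CM-secant on $M$, then $W=W(M;x_1,\ldots,x_s)$ is Cohen-Macaulay of dimension $d$.
\end{theorem}

\begin{proof}
We use induction on $s$. For $s=0$ the assertion is the hypothesis. For $s>0$, put $V=W(M;x_1,\ldots,x_{s-1})$. By induction,
\[
V/x_sV=W(M/x_sM;x_1,\ldots,x_{s-1})
\]
is Cohen-Macaulay of dimension $d-1$. In particular, $x_1T_1,\ldots,x_{s-1}T_{s-1},x_s$ is part of a system of parameters of $M[T_1,\ldots,T_{s-1}]$. By \eqref{poly} and Lemma \ref{key}, $x_sV$ is Cohen-Macaulay of dimension $d$. Now
\[
W=V\oplus(V/x_sV)T_s\oplus(V/x_sV)T_s^2\oplus\cdots,
\]
so there is an exact sequence
\[
0\longrightarrow x_sV\longrightarrow W\longrightarrow (V/x_sV)[T_s]\longrightarrow0,
\]
where $T_s$ acts as zero on $x_sV$. Both ends are Cohen-Macaulay of dimension $d$, and hence so is $W$.
\end{proof}

\begin{theorem}\label{rees}
Let $x_1,\ldots,x_s$ be CM-secant on $M$, with $s\ge1$, and suppose that each $x_i$ is $M$-regular. Put $y_i=\prod_{j\ne i}x_j$ and $J=(y_1,\ldots,y_s)$. Then $\cR(M,J)$ is Cohen-Macaulay.
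\end{theorem}

\begin{proof}
Put $V=M[T]/(x_iT_i-x_sT_s:i<s)M[T]$. For each $j$ we have
\[
V/x_jV=W(M/x_jM;\,x_i\ (i\neq j))[T_j].
\]
This module has dimension $d$ by \eqref{dim}, and for $j=s$ it is Cohen-Macaulay by Theorem \ref{W}. Since $\dim M[T]=d+s$, Lemma \ref{key} applies again and shows that $V'=V/(0:_Vx_s)\simeq x_sV$ is Cohen-Macaulay of dimension $d+1$. As $\dim V'/x_jV'\le d$, every $x_j$ is regular on $V'$.

The substitution $T_i\mapsto y_it$ defines a surjection $V\to\cR(M,J)$. It factors through $V'$ because $x_s$ is $M$-regular. After $y=x_1\cdots x_s$ is inverted, it becomes the isomorphism $M_y[T_s]\to M_y[t]$. Since $y$ is regular on $V'$, we conclude that $V'\simeq\cR(M,J)$.
\end{proof}

\section{Existence of p-standard systems of parameters}\label{s3}

We now go in the opposite direction, from a Cohen-Macaulay module to annihilators. The first two statements are a short form of an argument of Zhou \cite[\S3]{Zh}.

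Let $\fp$ be a prime of a ring $A$. Call an $A$-module, finitely generated or not, \emph{$\fp$-negligible} if it is killed by a single element outside $\fp$. This property passes to submodules, quotients and extensions.

\begin{lemma}\label{dev}
Let $F=\bigoplus_\fa H^i_\fa(-)$, where $i$ is fixed and $\fa$ runs over some set of ideals. If $F(A/\fp)$ is $\fp$-negligible, then so is $F(E)$ whenever $E_\fp$ has finite length.
\end{lemma}

\begin{proof}
The factors of a prime filtration of $E$ are of the form $A/\fq$ with $\fq=\fp$ or $\fq\not\subseteq\fp$, and $F(A/\fq)$ is killed by $\fq$.
\end{proof}

\begin{proposition}\label{ann}
Suppose that $\fp$ lies in the support of a Cohen-Macaulay $A$-module $C$. Let $i$ be an integer and $E$ a module such that $E_\fp$ has finite length. Then some $c\notin\fp$ kills $H^i_\fa(E)$ for all ideals $\fa$ with $\htt((\fa+\fp)/\fp)>i$.
\end{proposition}

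\begin{proof}
Let $L$ be the quotient of $C$ by a maximal $C$-regular sequence in $\fp$. Then $L$ is Cohen-Macaulay and $\fp$ is minimal in its support. So $L_\fp$ has finite length and there is an exact sequence $0\to A/\fp\to L\to L'\to0$.

We use induction on $i$, the case $i<0$ being trivial. By Lemma \ref{dev} we may take $E=A/\fp$, and then we may assume $\fa\supseteq\fp$. Each prime $P\supseteq\fa$ satisfies $\depth L_P=\dim L_P\ge\htt(P/\fp)>i$. Hence $H^i_\fa(L)=0$, and $H^i_\fa(A/\fp)$ is a quotient of $H^{i-1}_\fa(L')$. The induction hypothesis for $L'$ provides $c$.
\end{proof}

Condition (c) below appears in \cite[Theorem 4.2]{CC}. Passing through condition (b) is what allows us to avoid localizing p-standard systems.

\begin{theorem}\label{hub}
For a module $M$ over a local ring $R$, the following are equivalent:
\begin{enumerate}[(a)]
\item $M$ has a p-standard system of parameters.
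\item For each $\fp\in\Supp M$ there are a local ring $S$ mapping onto $R$ and a Cohen-Macaulay $S$-module whose support contains the preimage of $\fp$.
\item $\fa(R/\fp)\not\subseteq\fp$ for each $\fp\in\Supp M$.
\item Every $N$ with $\Supp N\subseteq\Supp M$ has a p-standard system of parameters.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$. Take $S=R[T]_\fn$ and the module $W_\fn$ of Theorem \ref{W}, which has $M$ as a quotient.

$(b)\Rightarrow(c)$. Apply Proposition \ref{ann} over $S$, with $E=R/\fp$ and $\fa$ the maximal ideal, for each $i<\dim R/\fp$.

$(c)\Rightarrow(d)$. We use induction on $n=\dim N$, and may assume $n>0$. For each $\fp\in\Supp N$ with $\dim R/\fp=n$, Lemma \ref{dev} gives $\fa(N)\not\subseteq\fp$. By prime avoidance, $\fa(N)$ contains a parameter $x_n$ of $N$. Append $x_n$ to a p-standard system of parameters of $N/x_nN$.

$(d)\Rightarrow(a)$. Take $N=M$.
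\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Condition (c) of Theorem \ref{hub} depends only on $\Supp M$, which is also the support of $R/\Ann M$.
\end{proof}

\section{Arithmetic Macaulayfication and quotients of Cohen-Macaulay rings}\label{s4}

The two preceding sections combine to give the existence statements and their converses.

\begin{proof}[Proof of Theorem \ref{A}]
$(c)\Rightarrow(a),(b)$. Let $N$ be either $M$ or $R/\fp$ with $\fp\in\Ass M$. By Theorem \ref{B}, $N$ has a p-standard system of parameters $x_1,\ldots,x_n$. If $n=0$, the unit ideal will do. Otherwise each $x_i$ is $N$-regular, because all associated primes of $N$ have dimension $n$. With $J$ as in Theorem \ref{rees}, the proper ideal $x_nJ$ contains an $N$-regular element, and $\cR(N,x_nJ)\simeq\cR(N,J)$ is Cohen-Macaulay.

$(a)\Rightarrow(c)$ and $(b)\Rightarrow(c)$. Localize a Cohen-Macaulay Rees module $\cR(N,I)$ at the homogeneous maximal ideal of $\cR(R,I)$. The result is a Cohen-Macaulay module with quotient $N$, over a local ring which maps onto $R$. Taking $N=M$ in case (a), and $N=R/\fp$ for all $\fp\in\Ass M$ in case (b), we obtain condition (b) of Theorem \ref{hub}.
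\end{proof}

\begin{theorem}\label{quot}
A local ring $R$ has a p-standard system of parameters $x_1,\ldots,x_d$ if and only if it is a quotient of a Cohen-Macaulay local ring. In that case, one such ring is
\[
R[T_1,\ldots,T_d]_\fn/(x_1T_1,\ldots,x_dT_d).
\]
\end{theorem}

\begin{proof}
The displayed ring maps onto $R$ and is Cohen-Macaulay by Theorem \ref{W}. The converse is the implication $(b)\Rightarrow(a)$ of Theorem \ref{hub}.
\end{proof}

\section{The Annihilator Theorem}\label{s5}

This section deals with condition (d) of Theorem \ref{C}. We first record two standard facts.

\begin{lemma}\label{dual}
\begin{enumerate}[(i)]
\item Let $N$ be a module over a quotient $B$ of a regular local ring, and let $Q\in\Spec B$. Then $Q\supseteq\fa_0(N)\cdots\fa_{n-1}(N)$ if and only if $\depth N_Q+\dim B/Q<n$.
\item Let $N$ be a module over a local ring $D$, and let $\fq\in\Spec D$. Some prime $Q$ of $\hat D$ over $\fq$ satisfies $\dim\hat D/Q=\dim D/\fq$ and $\depth\hat N_Q=\depth N_\fq$.
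\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $B$ is regular, of dimension $g$. By local duality, $\fa_i(N)=\Ann\Ext^{g-i}_B(N,B)$. So the first condition says that $N_Q$ has projective dimension greater than $g-n$. Now apply the Auslander-Buchsbaum formula.

(ii) Take a minimal prime $Q$ of $\fq\hat D$ of maximal dimension. The map $D_\fq\to\hat D_Q$ is flat and local, with Artinian closed fiber.
\end{proof}

The next theorem is due to Kawasaki \cite{Ka3}, and the inequality $\le$ in it to Faltings \cite{Fa1}. Like Kawasaki, we remove torsion and then divide by a regular element. Working at one prime at a time lets us use Proposition \ref{ann} in place of his finiteness theorem for Cousin complexes.

\begin{theorem}\label{falt}
The Annihilator Theorem holds over every quotient $A$ of a Cohen-Macaulay ring.
\end{theorem}

\begin{proof}
Neither side of \eqref{AT} changes when $A$ is replaced by a ring mapping onto it and the ideals by their preimages. So we assume that $A$ is Cohen-Macaulay. Write $h(\fq)=\htt((\fa+\fq)/\fq)$.

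\emph{The inequality $\le$.} Let $\fq\not\supseteq\fb$ be such that $n=\depth N_\fq+h(\fq)$ is finite, and suppose that the left side exceeds $n$. Then some $c\notin\fq$ kills $H^i_\fa(N)$ for all $i\le n$. Choose a prime $P\supseteq\fa+\fq$ with $\htt(P/\fq)=h(\fq)$. By the spectral sequence $H^j_P(H^i_\fa(N))\Rightarrow H^{i+j}_P(N)$, a power of $c$ lies in $\fa_0(\widehat{N_P})\cdots\fa_n(\widehat{N_P})$. But Lemma \ref{dual} shows that this ideal is contained in a prime lying over $\fq$, a contradiction.

\emph{The inequality $\ge$.} It suffices to prove the following for every prime $\fp$, and to apply it to all $\fp\not\supseteq\fb$.

\begin{quote}
If $\depth N_\fq+h(\fq)\ge n$ for all primes $\fq\subseteq\fp$, then $H^i_\fa(N)$ is $\fp$-negligible for all $i<n$.
\end{quote}
We use induction on $n$ and, for fixed $n>0$, on $\htt\fp$. Let $N'=H^0_\fp(N)$. If $N'_\fp=0$, then $N'$ is $\fp$-negligible. Otherwise $\depth N_\fp=0$, so $h(\fp)\ge n$ and Proposition \ref{ann} applies to $N'$. In both cases $H^i_\fa(N')$ is $\fp$-negligible for $i<n$, and $N/N'$ still satisfies the hypothesis. We may therefore assume that $\fp$ contains an $N$-regular element $x$.

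By induction on the height, no prime strictly contained in $\fp$ contains the annihilator of $\bigoplus_{i<n}H^i_\fa(N)$. So this annihilator contains $cx^t$ for some $c\notin\fp$ and $t\ge1$. For $i<n$, it follows that $cH^i_\fa(N)$ lies in the image of the connecting map $H^{i-1}_\fa(N/x^tN)\to H^i_\fa(N)$. This image is $\fp$-negligible, because $N/x^tN$ satisfies the hypothesis with $n-1$ in place of $n$.
\end{proof}

The converse goes back to Faltings \cite{Fa3}. We prove it by taking a generic hypersurface section.

\begin{proposition}\label{conv}
If the Annihilator Theorem holds over every $R$-algebra essentially of finite type, then $R$ has a p-standard system of parameters.
\end{proposition}

\begin{proof}
By Theorem \ref{hub}, it suffices to show that $\fa(D)\ne0$ for every local domain $(D,\fm_D)$ essentially of finite type over $R$. We use induction on $r=\dim D$, and may assume $r>0$. By Lemma \ref{dual}(i),
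\[
Z=\{P\in\Spec\hat D:\depth\hat D_P+\dim\hat D/P<r\}
\]
is the closed set defined by $\fa(\hat D)$.

We need one construction. Let $E$ be a local domain of dimension $e\geq 2$, let $x,y$ be part of a system of parameters, and put $E(T)=E[T]_{\fm_EE[T]}$. The ring $E(T)/(xT-y)$ has dimension $e-1$. Dividing it by $x$ gives dimension $e-2$, and inverting $x$ gives a localization of $E[1/x]$. So exactly one of its minimal primes avoids $x$, and the quotient $E'$ by this prime is a domain of dimension $e-1$.

\emph{Step 1. If $P\in Z$ and $P\cap D=0$, then $\dim\hat D/P\le1$.} Suppose that $e=\dim\hat D/P\ge2$. Choose $x,y\in\fm_D$ forming part of a system of parameters of both $D$ and $\hat D/P$. Put $B=\hat D(T)$ and $N=D'\otimes_{D(T)}B$, and let $Q$ be the kernel of $B\to(\hat D/P)'$. Then $\dim B/Q=e-1$. Since $N[1/x]$ is a localization of $\hat D[1/x]$ in which $Q$ corresponds to $P$, we have $N_Q=\hat D_P$. Since $P\cap D=0$, the nonzero elements of $D'$ are units in this ring.

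By induction, $\fa(D')\neq0$. The map $D(T)\to B$ is flat and the maximal ideal extends to the maximal ideal, so $Q\not\supseteq\fa_0(N)\cdots\fa_{r-2}(N)$. Lemma \ref{dual}(i) gives $\depth\hat D_P+e-1\ge r-1$, contrary to $P\in Z$.

\emph{Step 2.} Choose a nonzero $c\in\fm_D$ lying in every minimal element $P$ of $Z$ with $P\cap D\ne0$. We claim that
\[
\depth D_\fq+\dim D/\fq\ge r\quad\text{whenever } c\notin\fq.
\]
If this fails for $\fq$, then $\fq\ne0$, and the prime $Q$ given by Lemma \ref{dual}(ii) lies in $Z$. It contains a minimal element $P$ of $Z$, and $P\cap D=0$ because $c\notin Q$. Thus $Q\ne P$, so $Q$ is maximal by Step 1. This contradicts $c\notin Q$.

Now \eqref{AT}, with $\fa=\fm_D$ and $\fb=(c)$, shows that a power of $c$ lies in $\fa(D)$.
\end{proof}

\section{Macaulayfication}\label{s6}

It remains to treat conditions (c) and (e) of Theorem \ref{C}. We first recover the criterion of Kawasaki \cite[Corollary 1.2]{Ka2}, in the direction that we need.

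\begin{proposition}\label{fib}
A universally catenary local ring $R$ with Cohen-Macaulay formal fibers has a p-standard system of parameters. Hence it is a quotient of a Cohen-Macaulay local ring.
\end{proposition}

\begin{proof}
Let $D=R/\fp$ be a quotient domain. By Ratliff's theorem \cite[Theorem 31.7]{Ma}, universal catenarity implies that $\hat D$ is equidimensional. If $Q\in\Spec\hat D$ and $Q\cap D=0$, then $\hat D_Q$ is Cohen-Macaulay, so $\depth\hat D_Q+\dim\hat D/Q=\dim D$. By Lemma \ref{dual}(i), no such $Q$ contains $\fa(\hat D)$. Hence $\fa(\hat D)\cap D\neq0$, and so $\fa(D)\ne0$. Apply Theorems \ref{hub} and \ref{quot}.
\end{proof}

For local rings, the next statement is immediate from Theorems \ref{quot} and \ref{rees}. The argument below is needed only for the non-local algebras in (e).

\begin{proposition}\label{glob}
Let $A$ be a quotient of a Cohen-Macaulay ring. Suppose that $n=\dim A$ is finite and that $A$ has only one associated prime. Then $\cR(A,J)$ is Cohen-Macaulay for some ideal $J$ containing a regular element.
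\end{proposition}

\begin{proof}
We choose $z_1,\ldots,z_{n+1}\in A$ in turn so that, with $A_k=A/(z_1,\ldots,z_{k-1})$:
\begin{enumerate}[(i)]
\item any $j$ of the $z_i$ generate an ideal of height at least $j$;
\item $z_k\in\fa((A_k)_P)$ for each maximal ideal $P\supseteq(z_1,\ldots,z_{k-1})$.
\end{enumerate}
Given $z_1,\ldots,z_{k-1}$, let $\fc$ be the ideal of elements that kill $H^i_P(A_k)$ for all these $P$ and all $i<\dim(A_k)_P$. It contains $z_1,\ldots,z_{k-1}$. So a prime $\fp\supseteq\fc$ of height less than $k$ would be minimal over these elements, of height $k-1$. As $A$ is catenary with irreducible spectrum, $\htt((P+\fp)/\fp)$ would be either infinite or equal to $\dim(A_k)_P$. Proposition \ref{ann}, applied over a Cohen-Macaulay ring mapping onto $A$, would then give $\fc\not\subseteq\fp$. Thus $\htt\fc\ge k$. Choose $c\in\fc$ outside the minimal primes of all ideals generated by subsets of $\{z_1,\ldots,z_{k-1}\}$, and put $z_k=c^{n+1}$.

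By (i), the $z_i$ are regular elements generating the unit ideal. Let $J$ be generated by the products of $n$ of them. Fix a maximal ideal $P$, and let $k$ be least with $z_k\notin P$. By (ii), $(A_k)_P$ is Cohen-Macaulay. If $k=1$, then $JA_P$ may still be proper, so we argue uniformly in $k$ as follows. By (i), the $z_i$ lying in $P$ are part of a system of parameters of $A_P$. In reverse order they form a CM-secant sequence: the condition on those with $i<k$ is (ii), and the remaining quotients are Cohen-Macaulay. If the sequence is nonempty, $JA_P$ is the ideal attached to it in Theorem \ref{rees}. If it is empty, then $JA_P=A_P$ and $A_P$ is Cohen-Macaulay. In either case $\cR(A_P,JA_P)$ is Cohen-Macaulay.
\end{proof}

\begin{corollary}\label{mac}
If $A$ is a finite-dimensional quotient of a Cohen-Macaulay ring, then $\Spec A$ has a Macaulayfication.
\end{corollary}

\begin{proof}
Let $\fq_1,\ldots,\fq_m$ be the primary components of $(0)$ belonging to the minimal primes. The finite morphism $\bigsqcup_i\Spec A/\fq_i\to\Spec A$ is an isomorphism away from the embedded components and the intersections of components, so it is birational. Compose it with the blowings up $\Proj\cR(A/\fq_i,J_i)\to\Spec A/\fq_i$ given by Proposition \ref{glob}.
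\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
$(a)\Leftrightarrow(b)$ is Theorem \ref{quot}, and $(d)\Rightarrow(a)$ is Proposition \ref{conv}.

$(b)\Rightarrow(e)$. Write $R$ as a quotient of a Cohen-Macaulay local ring $C$. Any $R$-algebra $A$ essentially of finite type is a quotient of a localization of a polynomial ring over $C$. This localization is Cohen-Macaulay of finite dimension, and it can be taken local if $A$ is local. So $A$ is universally catenary \cite[Theorem 17.9]{Ma}. The other assertions follow from Corollary \ref{mac} and Theorems \ref{falt} and \ref{quot}.

$(e)\Rightarrow(c),(d)$. Take $A=R$. In the same way, any single assertion in (e) already implies one of (a)--(d).

$(c)\Rightarrow(a)$. By Proposition \ref{fib}, it suffices to show that the generic formal fiber of each quotient domain $D$ of $R$ is Cohen-Macaulay. As in \cite[\S6]{CC}, take a Macaulayfication $X\to\Spec D$ and put $X'=X\times_D\hat D$. The schemes $X$ and $X'$ have the same closed fiber. At each of its points, the map of local rings induced by $X'\to X$ is flat with a field as closed fiber, so $X'$ is Cohen-Macaulay there. By properness, every point of $X'$ specializes to such a point. Hence $X'$ is Cohen-Macaulay. Finally, $X'\to\Spec\hat D$ is an isomorphism over the preimage of a nonempty open subset of $\Spec D$. So $\hat D_Q$ is Cohen-Macaulay whenever $Q\cap D=0$.
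\end{proof}

\end{document}
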